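\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\op}{\mathcal}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Ed}{\operatorname{Ed}}
\newcommand{\Leg}{\operatorname{Leg}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Schwarz Modular Operads, One Cell at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kaufmann and Ward that the operad encoding Schwarz modular operads is Koszul. The proof computes the homology of the bar construction directly, by deleting the edges and vertices of a graph one at a time.
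\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Suppose we wish to build a graph from its vertices, each of which comes with some loose half-edges, and that two moves are available. A \emph{merger} declares two pieces to be a single, disconnected, piece. A \emph{self-gluing} joins two loose half-edges of one piece into an edge. Four kinds of graphs take exactly two moves. A vertex with two loops can be built in two ways, and so can a pair of vertices one of which carries a loop. Three isolated vertices can be built in three ways. Two vertices joined by an edge can be built in only one way, since the merger has to come first.

Call the vertices and edges of a graph its \emph{cells}. Each of these four graphs has three cells, and the number of ways to build it is the number of its subgraphs with two cells. In general, a way of building a graph can be recorded as a binary tree whose leaves are the cells. This suggests treating vertices and edges on the same footing, and studying these trees as one usually studies trees with labeled leaves: by removing a leaf.

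The two moves are the generating operations in Schwarz's variant \cite{S} of the modular operads of Getzler and Kapranov \cite{GK}, and the first three graphs above give its three relations. Schwarz modular operads are thus the algebras over a quadratic groupoid colored operad $\SM$. Our purpose is to give an elementary proof of the following result of Kaufmann and Ward \cite[Theorem 1.1]{KW}.

\begin{theorem}\label{thm}
The quadratic operad $\SM$ is Koszul.
\end{theorem}

The proof in \cite{KW} carries the theory of distributive laws \cite{M}, \cite[Section 8.6]{LV} over to groupoid colored operads, and verifies the hypothesis of the Diamond Lemma in weight three. It then appeals to two further theorems: the Koszulity of cubical Feynman categories \cite{KFC} for the self-gluings, and the Koszulity of the commutative operad for the mergers.

We use none of these results. The bar construction of $\SM$ is a direct sum, over graphs $\Gamma$, of complexes $C(\Gamma)$ spanned by nested families of subgraphs, and we compute the homology of each summand.

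\begin{proposition}\label{prop}
Let $\Gamma$ be a graph with $r$ vertices and $w+1\geq 2$ cells. The homology of $C(\Gamma)$ vanishes outside degree $w$. In degree $w$ it has dimension $(r-1)!$ if every edge of $\Gamma$ is a loop, and it is zero otherwise.
\end{proposition}

The proof is an induction on the number of cells. Its one step, Lemma \ref{delete}, takes a filtration and a one-term contracting homotopy, and is the same for an edge as for a vertex.

Several of the ingredients are known. The description of these operations by graphs underlies the Feynman categories of \cite{FC}; see \cite{Ray} for a version in terms of Brauer diagrams. Analyzing the bar construction one graph at a time, through nestings, is the method of Ward \cite{W} for modular operads, and for other structures on connected graphs see \cite{BM,KFC}. Those arguments rest on polytopes, which are not available for $\SM$ \cite{KW}. Stoeckl \cite{St} met the same obstacle in the nesting complexes of props and wheeled props, and proved Koszulity there by Gr\"obner bases. When $\Gamma$ has no edges, $C(\Gamma)$ is a shift of the reduced chain complex of the space of trees with $r$ leaves. Its homology is classical \cite{V,RW} (see also \cite{F}), and induction on the leaves is a standard way to study it. What we add is the observation that, once the edges of $\Gamma$ are counted as extra leaves, this induction proves all of Theorem \ref{thm}.

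Section \ref{review} fixes conventions on groupoid colored operads. Section \ref{smo} describes $\SM$ in terms of graphs, and Section \ref{bar} proves Proposition \ref{prop} and Theorem \ref{thm}. In Section \ref{odd} we read off the dimensions of the Koszul dual and treat the variant with odd self-gluings.

\section{Review of Groupoid Colored Operads}\label{review}

We recall the definitions needed to state Theorem \ref{thm}, following \cite{P,W,KW}. The ground field has characteristic $0$. Let $\V$ be the groupoid of finite sets, including the empty set, and bijections. In \cite{KW} its skeleton $\{1,\dots,n\}$, $n\geq 0$, is used instead. The two groupoids give equivalent theories, and allowing all finite sets spares us any reindexing.

\subsection{Trees and free operads}
A \emph{$\V$-colored sequence} $A$ consists of vector spaces $A(X_1,\dots,X_r;Y)$, for $r\geq1$ and finite sets $X_i,Y$, functorial in bijections of these sets and in permutations of the $r$ inputs. A \emph{$\V$-colored operad} has in addition associative and equivariant compositions $\circ_i$, which plug an output of color $X_i$ into the $i$th input. As in \cite{KW}, operads are non-unital.

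We say that trees have \emph{nodes} and \emph{arcs}, and keep the words vertex and edge for graphs. Trees have numbered leaves and a root at the bottom, and each node has at least one input. The free operad $F(A)$ is spanned by trees whose arcs are colored by finite sets and whose nodes are labeled, multilinearly, by elements of $A$ of the matching colors. Two such trees are identified if one is obtained from the other by \emph{recoloring} an inner arc along a bijection, which acts on the labels at both ends of the arc.

\subsection{The bar construction and Koszulity}
The bar construction $\B(\op P)$ of an operad $\op P$ is $F(\op P)$ with each node given degree $1$. Thus a tree carries an ordering of its nodes, up to the sign of a permutation. The differential is the sum over all inner arcs of the operation which contracts the arc and composes the labels at its ends. For the sign, move the upper node of the arc to the front of the ordering and delete it; the new node takes the place of the lower one.

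Let $\op P=F(\op E)/\langle\op R\rangle$ be quadratic, meaning that $\op R$ lies in the span $F(\op E)^{(2)}$ of the trees with two nodes. Then $\op P$ and $\B(\op P)$ are graded by \emph{weight}, the total number of generators. Assume that they are finite dimensional for each choice of colors, as they will be below. The quadratic dual $\op P^!$ is generated by a shift of $\op E^\ast$, with relations $\op R^\perp$. One calls $\op P$ \emph{Koszul} if the canonical map $\B(\op P)^\ast\to\op P^!$ is a quasi-isomorphism. We use the usual reformulation.

\begin{lemma}\label{criterion}
$\op P$ is Koszul if and only if, for every $w$, the homology of $\B(\op P)$ in weight $w$ is concentrated in the span of the trees with $w$ nodes.
\end{lemma}

\begin{proof}
A tree of weight $w$ has at most $w$ nodes. If it has $w$ nodes, all its labels are generators. If it has $w-1$, then one label lies in $F(\op E)^{(2)}/\op R$, whose dual is $\op R^\perp$, and the others are generators. So the cokernel of the last differential of $\B(\op P)^\ast$ in weight $w$ is the weight $w$ part of $\op P^!$. The canonical map is the projection onto this cokernel.
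\end{proof}

\section{Schwarz Modular Operads}\label{smo}

In this section we recall the presentation of $\SM$, and show that $\SM$ has a basis of graphs.

\subsection{Generators and relations}

\begin{definition}[\cite{S}]
A \emph{Schwarz modular operad} is a functor $A$ from $\V$ to vector spaces, with natural maps
\[
\ast\colon A(X)\otimes A(X')\to A(X\sqcup X'),\qquad \xi_e\colon A(X)\to A(X\setminus e),
\]
the latter for each two-element subset $e\subseteq X$. The merger $\ast$ is symmetric, and
\begin{enumerate}
\item[(R1)] $\xi_e\xi_f(a)=\xi_f\xi_e(a)$ for $a\in A(X)$ and disjoint $e,f\subseteq X$;
\item[(R2)] $(a\ast b)\ast c=a\ast(b\ast c)$;
\item[(R3)] $a\ast\xi_e(b)=\xi_e(a\ast b)$ for $b\in A(X')$ and $e\subseteq X'$.
\end{enumerate}
\end{definition}

Naturality and symmetry are built into the sequence of generators $\op E$. The space $\op E(X;Y)$ has a basis of symbols $\ell\,\xi_e$, where $\ell\colon X\setminus e\to Y$ is a bijection. The space $\op E(X,X';Y)$ has a basis of symbols $\ell\,\ast$, where $\ell\colon X\sqcup X'\to Y$ is a bijection, and the two inputs are exchanged by means of $X\sqcup X'\cong X'\sqcup X$. There are no other generators. Let $\op R\subseteq F(\op E)^{(2)}$ be the $\V$-colored subsequence generated by the differences of the two sides of (R1)--(R3), and put
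\[
\SM=F(\op E)/\langle\op R\rangle .
\]
On the skeleton of $\V$ the two bases are $S_n/\langle(n-1\ \, n)\rangle$ and $S_{n+m}$, and every instance of (R1)--(R3) is a relabeling of one in which the glued pairs come last. So this is the presentation in \cite[Section 3]{KW}.

\subsection{The operad of graphs}
A \emph{graph} $\Gamma$ of type $(X_1,\dots,X_r;Y)$ consists of a set $\Ed(\Gamma)$ of disjoint two-element subsets of $X=X_1\sqcup\dots\sqcup X_r$, called \emph{edges}, and a bijection $\ell$ from the remaining elements of $X$, called \emph{legs}, to $Y$. The \emph{vertices} of $\Gamma$ are $1,\dots,r$, and $X_i$ is the set of \emph{half-edges} at $i$. So an edge has two endpoints, or just one if it is a loop. Let
\[
K=K(\Gamma)=\{1,\dots,r\}\sqcup\Ed(\Gamma)
\]
be the set of \emph{cells}, and call $|K|-1$ the \emph{weight} of $\Gamma$.

If $\Gamma'$ has output color $X_i$, we form $\Gamma\circ_i\Gamma'$ by replacing the vertex $i$ with $\Gamma'$: identify the legs of $\Gamma'$ with $X_i$ by their labeling, and take the union of the two sets of edges. This operation is associative and equivariant, and it adds weights. Hence the graphs of positive weight are the basis of a $\V$-colored operad $\op G$. A graph of weight one is either a vertex with one loop or a pair of vertices with no edge, so the weight one part of $\op G$ is $\op E$.

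\subsection{Nestings}

\begin{definition}
A \emph{nest} of $\Gamma$ is a set of at least two cells which contains the endpoints of each of its edges. Two nests are \emph{compatible} if they are disjoint or one contains the other. A \emph{nesting} is a set of pairwise compatible nests, one of which is $K$.
\end{definition}

Note that a nest need not be connected, and need not contain all the edges between its vertices.

\begin{lemma}\label{nestings}
The free operad $F(\op G)$ has a basis indexed by the graphs of positive weight equipped with a nesting. The nodes of a tree correspond to the members of its nesting, and contracting the arc below a node deletes the corresponding nest.
\end{lemma}

\begin{proof}
A basis of $F(\op G)$ is given by the trees labeled by graphs of positive weight, up to recoloring. Take such a tree, and let $\Gamma$ be the composite of its labels. The vertices of $\Gamma$ are the leaves, and each edge of $\Gamma$ comes from the label of exactly one node. For a node $u$, let $N_u$ consist of the leaves above $u$ and the edges which come from $u$ or from nodes above it. This is the set of cells of the composite of the subtree rooted at $u$, so it is a nest. Incomparable nodes give disjoint nests, and the lowest node gives $K$. If $u'$ is strictly above $u$ then $N_{u'}\subsetneq N_u$, because the label of $u$ has positive weight. So the $N_u$ are distinct and form a nesting. It is unchanged by recoloring, and contracting the arc below $u$ removes $N_u$ and leaves the other nests alone.

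Conversely, given a nesting of $\Gamma$, inclusion arranges its members and the vertices of $\Gamma$ into a tree, with the former as nodes and the latter as leaves. Color the arc below $N\neq K$ by the set $\Leg(N)$ of half-edges which lie at vertices of $N$ but not in edges of $N$. Label the node $N$ by the graph whose edges are those edges of $N$ which lie in no smaller member of the nesting. Its legs are labeled by the identity of $\Leg(N)$, or by $\ell$ if $N=K$. This label has positive weight, since a node with only one input must receive an edge. We call the result the \emph{standard tree} of the nesting. It gives back $\Gamma$ and the nesting. Any other labeled tree which does so has the same shape, and becomes the standard tree when each inner arc is recolored along the leg labeling of the composite above it.
\end{proof}

\subsection{Graphs are a basis of $\SM$}
The two sides of each of (R1)--(R3) compose to the same graph. So the inclusion $\op E\subseteq\op G$ induces a weight preserving map of operads $\pi\colon\SM\to\op G$.

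\begin{proposition}\label{graphs}
The map $\pi\colon\SM\to\op G$ is an isomorphism.
\end{proposition}

\begin{proof}
For each graph $\Gamma$ of positive weight choose an ordering $e_1,\dots,e_k$ of the edges, and put
\[
m_\Gamma=\ell\,\xi_{e_1}\cdots\xi_{e_k}\bigl((\cdots(a_1\ast a_2)\ast\cdots)\ast a_r\bigr)\in\SM,
\]
where $a_i$ stands for the $i$th input. Since $\pi(m_\Gamma)=\Gamma$, it suffices to show that the $m_\Gamma$ span $\SM$.

Take a tree labeled by basis elements of $\op E$, with composite $\Gamma$, and recolor it to be standard. It is then $\ell$ applied to an expression formed with $\ast$, in which each $a_i$ and each $\xi_{e_j}$ occurs once. By (R3) and the symmetry of $\ast$, we may move all self-gluings outside all mergers. By (R1) we may reorder the self-gluings, and by (R2) and symmetry we may reorder and rebracket the mergers. So the tree equals $m_\Gamma$ in $\SM$.
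\end{proof}

Every graph is an edgeless graph followed by a one-vertex graph, uniquely up to recoloring, if we allow factors of weight zero. Thus Proposition \ref{graphs} also recovers the decomposition $\SM\cong\op S\circ\op M$ of \cite{KW} into self-gluings and mergers.

\section{$\B(\SM)=\bigoplus_\Gamma C(\Gamma)$}\label{bar}

\subsection{The complex of a graph}
Let $\Gamma$ be a graph of positive weight. Form the exterior algebra with one generator of degree $1$ for each nest, and let $\partial_M$ be the odd derivation which sends the nest $M$ to $1$ and the other nests to $0$. Define $C(\Gamma)$ to be the span of the monomials $N_1\wedge\dots\wedge N_p$ for which $\{N_1,\dots,N_p\}$ is a nesting, with differential
\[
d=\sum_{M\neq K}\partial_M .
\]
This complex depends only on the cells of $\Gamma$ and the endpoints of its edges. Proposition \ref{graphs} and Lemma \ref{nestings}, with the sign rule of Section \ref{review}, give an isomorphism of chain complexes
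\begin{equation}\label{split}
\B(\SM)(X_1,\dots,X_r;Y)\;\cong\;\bigoplus_\Gamma C(\Gamma).
\end{equation}
The sum is over the finitely many graphs of this type and of positive weight, and the summand $C(\Gamma)$ lies in the weight of $\Gamma$.

\subsection{Deleting a cell}
Suppose that $\Gamma$ has at least three cells. Let $x$ be any edge of $\Gamma$, or any vertex if $\Gamma$ has no edges. In either case \emph{$x$ is not an endpoint of an edge}, so $K\setminus x$ is the set of cells of a graph $\Gamma-x$. We write $\Sigma$ for the shift which raises degrees by one and changes the sign of the differential.

\begin{lemma}\label{delete}
The complex $C(\Gamma)$ has a finite filtration whose associated graded is the direct sum of a contractible complex and of one copy of $\Sigma C(\Gamma-x)$ for each two-element nest containing $x$.
\end{lemma}

\begin{proof}
In any nesting, the members containing $x$ form a nonempty chain, so there is a smallest one. Deleting a nest can only enlarge it. Hence the nestings in which it has at least $q$ elements span a subcomplex, for each $q$. The associated graded of this filtration is $\bigoplus_{N\ni x}C_N$, where $C_N$ is spanned by the nestings whose smallest member containing $x$ is $N$, and has differential
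\[
d_N=\sum_{M\neq N,K}\partial_M .
\]

\textbf{Case $|N|\geq3$.} Then $N'=N\setminus x$ is a nest, different from $N$ and $K$. Let $M$ be a member of a nesting in $C_N$. Either $M$ contains $N$, or $M$ is disjoint from $N$, or $M\subsetneq N$. In the last case $x\notin M$ by the minimality of $N$, so $M\subseteq N'$. In every case $M$ is compatible with $N'$. As $x\notin N'$, it follows that
\[
h(\omega)=N'\wedge\omega
\]
maps $C_N$ to itself. Now $\partial_Mh+h\partial_M$ is the identity if $M=N'$ and is zero otherwise. Therefore $d_Nh+hd_N=\mathrm{id}$, and $C_N$ is contractible.

\textbf{Case $N=\{v,x\}$.} Here $N\neq K$, and $C_N$ is spanned by all the nestings which have $N$ as a member. A nest $M\neq N$ is compatible with $N$ exactly when it contains both or neither of $v$ and $x$. The map $M\mapsto M\setminus x$ is a bijection from these nests to the nests of $\Gamma-x$; its inverse adjoins $x$ to the nests which contain $v$. Both maps preserve inclusion and disjointness, and $K$ corresponds to $K\setminus x$. Hence
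\[
N\wedge M_1\wedge\dots\wedge M_p\;\longmapsto\;(M_1\setminus x)\wedge\dots\wedge(M_p\setminus x)
\]
is an isomorphism $C_N\cong\Sigma C(\Gamma-x)$.
\end{proof}

\subsection{$\SM$ is Koszul}

\begin{proof}[Proof of Proposition \ref{prop}]
We use induction on $w$. If $w=1$, then $\Gamma$ is a vertex with a loop or a pair of vertices. The only nest is $K$, so $C(\Gamma)$ is one dimensional and lies in degree $1$, as required.

If $w\geq2$, choose $x$ as above. By induction, the homology of $\Sigma C(\Gamma-x)$ lies in degree $w$. By Lemma \ref{delete} and the long exact sequences of the filtration, so does the homology of $C(\Gamma)$, and
\[
\dim H_w(C(\Gamma))=c\cdot\dim H_{w-1}(C(\Gamma-x)),
\]
where $c$ is the number of two-element nests containing $x$. This number is $1$ if $x$ is a loop, $0$ if $x$ is an edge which is not a loop, and $r-1$ if $x$ is a vertex. The stated dimensions follow.
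\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By \eqref{split} and Proposition \ref{prop}, the homology of $\B(\SM)$ in weight $w$ is concentrated in degree $w$. So $\SM$ is Koszul by Lemma \ref{criterion}.
\end{proof}

\section{The Koszul Dual and Odd Schwarz Modular Operads}\label{odd}

We close with two consequences, which are not needed for Theorem \ref{thm}. Since $\SM^!$ is dual to the homology of $\B(\SM)$, the first is immediate from \eqref{split} and Proposition \ref{prop}.

\begin{corollary}
The dimension of $\SM^!(X_1,\dots,X_r;Y)$ is $(r-1)!$ times the number of graphs of this type and of positive weight all of whose edges are loops.
\end{corollary}

The second concerns the operad $\op S^!\op M$ of \cite[Section 5]{KW}, whose Koszulity is applied there to $BV_\infty$-algebras. It has the same presentation as $\SM$, except that the self-gluings have degree $1$ and (R1) becomes $\xi_e\xi_f=-\xi_f\xi_e$. Relation (R3) is read as an identity of operadic composites.

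\begin{corollary}[\cite{KW}]
The operad $\op S^!\op M$ is Koszul.
\end{corollary}

\begin{proof}
Let $\det(\Gamma)$ be the top exterior power of the span of $\Ed(\Gamma)$, with each edge in degree $1$. Substitution of graphs and the wedge product make $\bigoplus_\Gamma\det(\Gamma)$ an operad, which receives a map from $\op S^!\op M$. The proof of Proposition \ref{graphs} shows that every tree of generators equals some $\pm m_\Gamma$, and $m_\Gamma$ maps to $e_1\wedge\dots\wedge e_k\neq0$. So this map is an isomorphism. In the bar construction, the Koszul sign rule collects the edges of all the labels of a tree into one factor $\det(\Gamma)$, on which the differential does not act. Thus
\[
\B(\op S^!\op M)\cong\bigoplus_\Gamma C(\Gamma)\otimes\det(\Gamma),
\]
and we conclude by Proposition \ref{prop} and Lemma \ref{criterion}.
\end{proof}

\end{document}
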